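\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{Claim}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathop{\mathbf{E}}\nolimits}
\newcommand{\PR}{\mathop{\mathbf{Pr}}\nolimits}
\newcommand{\Rx}{R^{\oplus}}
\newcommand{\bRx}{\overline{R^{\oplus}}}
\newcommand{\Maj}{\widetilde{\mathit{Maj}}}

\title{Unambiguous parity-query complexity: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We reprove, in about a page, Gavinsky's theorem that every total function
agreeing with \emph{approximate majority} on $n$ bits needs $\Omega(\sqrt n)$
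randomised parity queries. The proof consists of a second-moment estimate, an
averaging argument and an induction on the number of variables. Combined with
an inequality of Blais, Tan and Wan, the same induction raises the bound to
$\Omega(n^{2/3})$.
\end{abstract}

\section{Introduction}

A \emph{parity-query} protocol learns about its input $x\in\{0,1\}^n$ by asking
for sums modulo $2$ of bits of $x$. After $k$ answers it has located $x$ in an
affine subspace of co-dimension at most $k$.

Suppose that a problem allows more than one answer on some inputs. A randomised
protocol for it is \emph{unambiguous}, or \emph{pseudo-deterministic}, if every
input has a single correct answer that is returned with high probability. Such
a protocol computes a total function.

\emph{Approximate majority} shows that this requirement can be expensive. The
task is to tell strings of Hamming weight at most $n/3$ from strings of weight
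at least $2n/3$, with both answers allowed in between. Reading one random bit
solves it. However, Gavinsky~\cite{Gav24} proved that an unambiguous protocol
needs $\Omega(\sqrt n)$ parity queries.

\subsection{Technical challenges}

The plan of~\cite{Gav24}, which we keep, is to shrink the domain through a
chain of affine subspaces. One answer is kept in the majority throughout, while
more and more coordinates are pinned to the value that favours the opposite
answer. If the protocol is too cheap, the process lasts long enough to produce
a contradiction.

Each round in~\cite{Gav24} does two things at once: it pins a batch of random
coordinates, and it moves to a leaf of a protocol. To make the two compatible,
one shows that the protocol hardly notices the pinning. This takes
\begin{itemize}
\item a structural lemma that finds, in any large affine subspace, many
coordinates that further linear constraints are unlikely to fix;
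\item a distribution that plants values in such coordinates;
\item a lemma comparing the planted and the uniform measures of a leaf;
\item a deterministic protocol that is accurate under both measures.
\end{itemize}

\subsection{Separating the two moves}

None of these is needed if the two moves are made separately. \emph{Every}
Boolean function of $m$ variables, whatever its complexity, has a variable that
can be pinned to $0$ while losing at most $1/(2\sqrt m)$ of the fraction of
accepted inputs. So pinning can be done without looking at the protocol. The
protocol is called only when the accumulated loss has to be repaired, and it is
run only on uniformly random inputs.

\subsection*{This work}

We show that a function of randomised parity-query complexity $k$ that accepts
at least half of $\{0,1\}^n$ must accept a string of weight $O(k\sqrt n)$.
The $\Omega(\sqrt n)$ bound (Theorem~\ref{t:main}) follows at once. The whole
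proof is in Sections~\ref{s:aff} and~\ref{s:main} and uses no outside results.

Section~\ref{s:more} is a supplement, on which that proof does not depend. There
a better estimate of the cost of pinning gives the bound $\Omega(n^{2/3})$,
which to our knowledge is new.

\subsection*{Prior work}

Pseudo-deterministic algorithms go back to Gat and Goldwasser~\cite{GG11}, and
their query complexity to Goldreich, Goldwasser and Ron~\cite{GGR13}.
Theorem~\ref{t:main} is due to Gavinsky~\cite{Gav24}, as is the idea of passing
to a leaf in order to keep one answer in the majority. We know of no other proof
of the theorem.

G\"o\"os, Harms, Riazanov, Sofronova, Sokolov and Yuan~\cite{GHRSSY26} gave a
simplified account of his argument for bit queries and lifted it to
communication complexity. Watson~\cite{Wat26} simplified the lifting and
strengthened the resulting separation. He describes the method as an alternation
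between changing bits and boosting the acceptance probability, and for bit
queries he changes one bit at a time. The communication proofs in both papers
plant batches of random coordinates and argue that the protocol hardly notices
them.

Our ingredients are standard. Lemma~\ref{l:pin} is the textbook bound on the sum
of the linear Fourier coefficients (see~\cite{OD14}), and Lemma~\ref{l:leaf} is
the averaging behind the corruption method~\cite{Yao83}. The inequality used in
Section~\ref{s:more} was proved by Blais, Tan and Wan~\cite{BTW15}, extending
one of O'Donnell and Servedio~\cite{OS07}. Our contribution is the induction that
combines them.

\section{Preliminaries and definitions}

We identify $\{0,1\}^m$ with $\F^m$, where $m=0$ is allowed. The Hamming weight
of $x$ is $|x|$, and its bit-wise complement is $\lnot x$. The letter $X$ always
denotes a uniformly random point of $\F^m$, and we put
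$\sigma_i=2X_i-1\in\{-1,1\}$. The \emph{mean} of a real-valued function $g$ on a
non-empty set $C\subseteq\F^m$ is $\E[g(X)\mid X\in C]$; if no set is named, then
$C=\F^m$. A Boolean function $g$ \emph{accepts} $x$ if $g(x)=1$.

\subsection{Query complexity and unambiguity}

\begin{definition}[$\Rx$, randomised parity-query complexity]
A \emph{deterministic protocol} is a binary decision tree that queries sums
$\sum_{i\in s}x_i\in\F$ and has leaves labelled $0$ or $1$. Its complexity is its
depth. A \emph{randomised protocol} is a distribution over such trees, and its
complexity is the largest depth in the support. For $g:\F^m\to\{0,1\}$, let
$\Rx(g)$ be the least complexity of a randomised protocol that, on every input
$x$, returns $g(x)$ with probability at least $2/3$.
\end{definition}

The inputs that reach a given leaf of a tree of depth $k$, if there are any,
form an affine subspace of co-dimension at most $k$.

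\subsection{The task to consider}

\begin{definition}[$\Maj$ and its unambiguous complexity]
A function $f:\F^n\to\{0,1\}$ is \emph{consistent} with approximate majority,
$\Maj$, if $f(x)=0$ whenever $|x|\le n/3$ and $f(x)=1$ whenever $|x|\ge 2n/3$.
The \emph{unambiguous complexity} $\bRx(\Maj)$ is the minimum of $\Rx(f)$ over
all such $f$.
\end{definition}

\section{Restricting a function to affine subspaces of $\F^m$}\label{s:aff}

We first record that a restriction to an affine subspace can be viewed as a
function of fewer variables.

\begin{claim}[Restrictions]\label{c:res}
Let $C\subseteq\F^m$ be an affine subspace of co-dimension $r$. There is an
affine bijection $\varphi:\F^{m-r}\to C$ with $|\varphi(y)|\le|y|+r$ for all $y$.
If $C=\{x\mid x_i=0\}$, then we can have $|\varphi(y)|=|y|$. For every protocol
$\Pi$, the map $y\mapsto\Pi(\varphi(y))$ is computed by a protocol of no greater
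complexity.
\end{claim}

\begin{proof}
Solve the equations of $C$ for $r$ of the coordinates, and let $y$ list the other
$m-r$. Every parity of $\varphi(y)$ is a parity of $y$ plus a known constant.
\end{proof}

We write $g_C=g\circ\varphi$. The mean of $g_C$ is the mean of $g$ on $C$, and
$\Rx(g_C)\le\Rx(g)$.

Our first move pins one coordinate and loses little of the mean.

\begin{lemma}[Pinning]\label{l:pin}
Let $m\ge1$ and let $g:\F^m\to\{0,1\}$ have mean $p$. For some $i$, the mean of
$g$ on $\{x\mid x_i=0\}$ is at least $p-\frac1{2\sqrt m}$.
\end{lemma}

\begin{proof}
Let $p_i$ be the mean of $g$ on $\{x\mid x_i=0\}$. Then
$p-p_i=\E[g(X)\sigma_i]$. Since $\E[\sigma_i]=0$,
\begin{equation}\label{e:loss}
\sum_{i=1}^m(p-p_i)=\E\Bigl[\bigl(g(X)-\tfrac12\bigr)\sum_{i=1}^m\sigma_i\Bigr].
\end{equation}
We have $|g(X)-\frac12|=\frac12$ and $\E[(\sum_i\sigma_i)^2]=m$, so by
Cauchy--Schwarz the right-hand side is at most $\sqrt m/2$. Take the smallest of
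the $m$ terms on the left.
\end{proof}

Our second move repairs the mean. It relies on the protocol being reliable on
\emph{every} input, so this is where unambiguity enters.

\begin{lemma}[Repairing]\label{l:leaf}
Let $g:\F^m\to\{0,1\}$ have mean $p\ge1/2$ and $\Rx(g)\le k$. Then $g$ has mean
at least $2/3$ on some affine subspace of co-dimension at most $k$.
\end{lemma}

\begin{proof}
Draw a tree $\Pi$ from an optimal protocol for $g$, independently of $X$. Then
\[
\PR[\Pi(X)=1,\ g(X)=1]\ge\frac{2p}3\ge\frac13,
\qquad
\PR[\Pi(X)=1,\ g(X)=0]\le\frac{1-p}3\le\frac16 .
\]
Hence $\PR[g(X)=1\mid\Pi(X)=1]\ge2/3$. Given the tree and the leaf reached, $X$
is uniform on the affine subspace of that leaf. So some accepting leaf of some
tree provides the required subspace.
\end{proof}

\section{The lower bound for approximate majority}\label{s:main}

\begin{theorem}[Gavinsky~\cite{Gav24}]\label{t:main}
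$\bRx(\Maj)\in\Omega(\sqrt n)$. More precisely, $\bRx(\Maj)>\sqrt n/68$ for all
$n\ge1$.
\end{theorem}

The idea is to pin coordinates to $0$ one by one, and to repair the mean whenever
it falls below $3/5$. Pinning loses at most $\sum_{m\le n}1/(2\sqrt m)\le\sqrt n$
in total, and each repair gains at least $2/3-3/5=1/15$. So there are $O(\sqrt n)$
repairs. Each gives up control of at most $k$ coordinates, and only those
coordinates can end up non-zero. The following induction does this accounting.

\begin{proposition}[A light accepted string]\label{p:light}
Let $k\ge1$, and let $g:\F^m\to\{0,1\}$ have mean $p\ge1/2$ and $\Rx(g)\le k$.
Then $g$ accepts a string of weight at most
\[
15k\,\bigl(\sqrt m+1-p\bigr).
\]
\end{proposition}

\begin{proof}
We use induction on $m$. If $m\le25$, then any accepted string will do, as
$m\le5\sqrt m$. Let $m>25$.

\emph{Case $p\ge3/5$.} Lemma~\ref{l:pin} gives a subspace $C=\{x\mid x_i=0\}$ on
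which $g$ has mean at least $p-\frac1{2\sqrt m}\ge\frac12$. By the induction
hypothesis for $g_C$ and Claim~\ref{c:res}, $g$ accepts a string of weight at
most
\[
15k\Bigl(\sqrt{m-1}+1-p+\frac1{2\sqrt m}\Bigr)\le15k\,\bigl(\sqrt m+1-p\bigr),
\]
because $\sqrt m-\sqrt{m-1}\ge\frac1{2\sqrt m}$.

\emph{Case $p<3/5$.} Lemma~\ref{l:leaf} gives an affine subspace $C$ of
co-dimension at most $k$ on which $g$ has mean at least $2/3$. As $p<2/3$, the
subspace is proper. By the induction hypothesis for $g_C$ and Claim~\ref{c:res},
$g$ accepts a string of weight at most
\[
k+15k\Bigl(\sqrt m+\frac13\Bigr)=15k\Bigl(\sqrt m+\frac25\Bigr)
\le15k\,\bigl(\sqrt m+1-p\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $f$ be consistent with $\Maj$ and let $k=\Rx(f)$. Since $f$ is not constant,
$k\ge1$. The function $1-f(\lnot x)$ is also consistent with $\Maj$ and has the
same complexity, so we may assume that $f$ has mean at least $1/2$. Every string
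accepted by $f$ has weight above $n/3$. Proposition~\ref{p:light} therefore gives
\[
\frac n3<15k\Bigl(\sqrt n+\frac12\Bigr)\le\frac{45}2\,k\sqrt n ,
\]
and so $k>\sqrt n/68$.
\end{proof}

The threshold $n/3$ appeared only in the last step, so the same proof handles
any gap.

\begin{corollary}
Let $0\le w<n/2$. If $f:\F^n\to\{0,1\}$ equals $0$ on all weights up to $w$ and
$1$ on all weights from $n-w$ on, then $\Rx(f)>w/(23\sqrt n)$.
\end{corollary}

\section{A stronger bound from the same induction}\label{s:more}

\begin{theorem}\label{t:more}
$\bRx(\Maj)\in\Omega(n^{2/3})$.
\end{theorem}

Lemma~\ref{l:pin} ignores the complexity of $g$. To exploit it, we follow the
acceptance probability of the protocol in place of $g$. Call $h:\F^m\to[0,1]$
\emph{$k$-admissible} if it is the acceptance probability of a randomised
protocol of complexity at most $k$ and takes no value in $(1/3,2/3)$. By
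Claim~\ref{c:res}, if $h$ is $k$-admissible, then so is every $h_C$.

\begin{lemma}[Both moves for acceptance probabilities]\label{l:both}
Let $m\ge1$ and let $h:\F^m\to[0,1]$ be $k$-admissible with mean $p\ge1/2$.
\begin{itemize}
\item[(a)] For some $i$, the mean of $h$ on $\{x\mid x_i=0\}$ is at least
$p-\sqrt k/m$.
\item[(b)] The mean of $h$ is at least $5/9$ on some affine subspace of
co-dimension at most $k$.
\end{itemize}
\end{lemma}

Part (a) is a consequence of the inequality of~\cite{BTW15}. We include a version
of their argument for completeness.

\begin{proof}
(a) Identity~\eqref{e:loss} also holds for $h$, and $h$ is a convex combination
of deterministic protocols. It is thus enough to show that
$\E[(\Pi(X)-\frac12)\sum_i\sigma_i]\le\sqrt k$ for every tree $\Pi$ of depth at
most $k$.

Call a parity \emph{known} at a vertex if it is constant on the inputs reaching
that vertex; otherwise it is unbiased on them. Extend $\Pi$ below its leaves as
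follows: while there are $i\ne j$ such that $x_i+x_j$ is known and $x_i$ is not,
query $x_i$. Each added query makes at least two new coordinates known, whereas
$k+t$ queries make at most $k+t$ coordinates known. So at most $k$ queries are
added on any path, and at most $2k$ coordinates are known at its end.

Let $\ell$ be the leaf of the extended tree reached by $X$, and let
$L_i=\E[\sigma_i\mid\ell]$. This is $\pm1$ if $x_i$ is known at $\ell$, and $0$
otherwise. For $i\ne j$, the sum $x_i+x_j$ is known at $\ell$ exactly when both
summands are. Hence $L_iL_j=\E[\sigma_i\sigma_j\mid\ell]$, and so $\E[L_iL_j]=0$.
Thus $\E[(\sum_iL_i)^2]=\E[\sum_iL_i^2]\le2k$. As $\ell$ determines $\Pi(X)$,
\[
\E\Bigl[\bigl(\Pi(X)-\tfrac12\bigr)\sum_i\sigma_i\Bigr]
=\E\Bigl[\bigl(\Pi(X)-\tfrac12\bigr)\sum_iL_i\Bigr]
\le\tfrac12\sqrt{2k}\le\sqrt k .
\]

(b) Draw $\Pi$ from the protocol, independently of $X$. Admissibility gives
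$h(1-h)\le2/9$ everywhere, so
\[
\E[h(X)\mid\Pi(X)=1]=\frac{\E[h(X)^2]}p\ge\frac{p-2/9}p\ge\frac59 .
\]
Now average over the trees and their accepting leaves, as in Lemma~\ref{l:leaf}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:more}]
Let $f$ be consistent with $\Maj$, let $k=\Rx(f)\ge1$, and let $h_0$ be the
acceptance probability of an optimal protocol for $f$. Complementing the input
and the output if necessary, assume that $h_0$ has mean at least $1/2$. Put
$\delta=6\sqrt k/n$. If $\delta>1/36$, then $k^{3/2}\ge\sqrt k>n/216$ and we are
done. So let $\delta\le1/36$.

We show by induction on $m$ that every $k$-admissible $h:\F^m\to[0,1]$ with mean
$p\ge1/2$ has a point $x$ with
\begin{equation}\label{e:ind}
h(x)\ge\frac12\qquad\text{and}\qquad|x|\le\frac n6+36k\,(\delta m+1-p).
\end{equation}
If $m\le n/6$, then any $x$ with $h(x)\ge1/2$ will do. Let $m>n/6$, so that
$\sqrt k/m<\delta$.

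If $p\ge19/36$, apply the hypothesis to the restriction from
Lemma~\ref{l:both}(a), whose mean is at least $p-\delta\ge1/2$. The quantity
$\delta m+1-p$ does not grow, and the pinned coordinate adds no weight.

If $p<19/36$, apply the hypothesis to the restriction from Lemma~\ref{l:both}(b),
whose mean is at least $20/36$ and which therefore has fewer variables. The
quantity $\delta m+1-p$ drops by at least $1/36$. This lowers the bound
in~\eqref{e:ind} by at least $k$, which pays for the eliminated coordinates.

Finally, apply~\eqref{e:ind} to $h_0$. As $h_0(x)\ge1/2$ implies $f(x)=1$,
\[
\frac n3<\frac n6+36k\Bigl(6\sqrt k+\frac12\Bigr)\le\frac n6+234\,k^{3/2},
\]
and so $k>(n/1404)^{2/3}$.
\end{proof}

\section{Conclusions}

Both bounds come from one trade-off: pinning coordinates wears down the mean,
and a constant amount of mean can be bought back for $k$ coordinates. The
resulting bounds still fall short of the trivial upper bound of $n$.

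\begin{question}[\cite{GHRSSY26}]
Is $\bRx(\Maj)\in\Omega(n)$?
\end{question}

For bit queries the linear bound holds because a function of randomised
complexity $k$, unless it is identically $0$, accepts a string of weight $O(k)$
(cf.~\cite{Gav24}). With parity queries some assumption on the mean is necessary,
since the AND function has constant randomised complexity.
Proposition~\ref{p:light} suggests the following analogue, which would settle
the question above.

\begin{question}
Does every $g:\F^n\to\{0,1\}$ with mean at least $1/2$ accept a string of weight
$O(\Rx(g))$?
\end{question}

\end{document}
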